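# Stratified symplectic moduli spaces for non-compact structure groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a Lie group with finitely many components whose Lie algebra $\mathfrak g$ carries an invariant non-degenerate symmetric bilinear form. For compact $G$, Huebschmann proved that the moduli spaces of central Yang–Mills connections on a closed surface are stratified symplectic spaces. We determine the exact range of this theorem in its formulation for representation spaces: it holds if and only if $\mathfrak g$ is reductive. The group need not be linear or connected, and the surface may have boundary circles with holonomies in arbitrary conjugacy classes. We obtain a Poisson local model at every point, and we show that the commutative algebra of smooth functions already determines the strata.

## Introduction

Sjamaar and Lerman [23] call a stratified space *symplectic* if its strata are symplectic manifolds and it carries a Poisson algebra of continuous functions for which restriction to each stratum is a Poisson map into the smooth functions there. We also require that this algebra separate points. Huebschmann [11, Theorems 1 and 4.1] found such a structure on the moduli space of central Yang–Mills connections on a closed surface, for a compact structure group. In this paper we remove compactness and decide for which groups the theorem survives.

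The moduli spaces are the following. Let $G$ be a Lie group with finitely many components. Fix a *metric* on $\mathfrak g$, that is, an $\operatorname{Ad}G$-invariant non-degenerate symmetric bilinear form. Let $\Sigma$ be a compact connected oriented surface of genus $\ell$ with $m\ge0$ boundary circles. Its fundamental group is

$$\pi=\langle x_1,y_1,\dots,x_\ell,y_\ell,z_1,\dots,z_m;\ r\rangle,\qquad r=[x_1,y_1]\cdots[x_\ell,y_\ell]\,z_1\cdots z_m .$$

Choose conjugacy classes $C_1,\dots,C_m$ in $G$. Let $G$ act on $X=G^{2\ell+m}$ by conjugation, and put

$$Z=\{\phi\in\operatorname{Hom}(\pi,G):\ \phi(z_j)\in C_j \text{ for all } j\}\subset X .$$

The *moduli space* $N\subset X/G$ consists of the orbits in $Z$ that are closed in $X$. The algebra $C^\infty(N)$ consists of the functions on $N$ that are locally induced by elements of $C^\infty(X)^G$. The spaces of [11] are unions of components of such spaces $N$, with $G$ compact, $m=1$, and $C_1$ a central element.

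For $\phi\in Z$, let $V_\phi$ be the image of $H^1(\Sigma,\partial\Sigma;\mathfrak g_\phi)$ in $H^1(\Sigma;\mathfrak g_\phi)$. The cup product and the metric make $V_\phi$ a symplectic module over the stabilizer of $\phi$.

**Theorem 1.** *Suppose that $\mathfrak g$ is reductive.*

1. *The connected components of the orbit types stratify $N$, and the metric determines a Poisson bracket on $C^\infty(N)$ which makes $N$ a stratified symplectic space.*
2. *Let $[\phi]\in N$ have stabilizer $H$, and let $\Theta$ be the quadratic momentum mapping of $V_\phi$. A neighborhood of $[\phi]$, with its strata, smooth functions and bracket, is isomorphic to a neighborhood of the origin in the space of closed $H$-orbits in $\Theta^{-1}(0)$. The stratum through $[\phi]$ has symplectic tangent space $V_\phi^H$.*
3. *The structure is invariant under the mapping classes which preserve the orientation and each boundary circle.*

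The theorem applies, for example, to $\mathrm{SL}(n,\mathbb R)$, $\mathrm{Sp}(2n,\mathbb R)$, $\mathrm O(p,q)$ and the universal cover of $\mathrm{SL}(2,\mathbb R)$. When $\mathfrak g$ is reductive and $Z$ is closed, $N$ is the largest Hausdorff quotient of $Z/G$, and $C^\infty(N)$ is the algebra of restrictions to $Z$ of elements of $C^\infty(X)^G$, as in [11]; see (1.3).

The hypothesis on $\mathfrak g$ cannot be weakened.

**Theorem 2.** *Let $\Sigma$ be closed, of genus $\ell\ge1$. The following are equivalent.*

1. *The Lie algebra $\mathfrak g$ is reductive.*
2. *The algebra $C^\infty(N)$ underlies a stratified symplectic structure on $N$.*
3. *The continuous invariant functions on $\operatorname{Hom}(\pi,G)$ separate the closed orbits.*

One might hope to save the theorem for all groups by identifying the points which invariant functions fail to separate. Example 5.2 shows that this fails too: the resulting space can contain an open manifold of odd dimension.

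The strata can be recovered without using the bracket.

**Theorem 3.** *Suppose that $\mathfrak g$ is reductive, and let $y$ be a point of a stratum $S$ of $N$. The functionals $f\mapsto Df(y)$, where $D$ runs through the derivations of the commutative algebra $C^\infty(N)$, are exactly the tangent vectors to $S$ at $y$. Consequently this algebra determines $N$ and its strata, and every Poisson bracket on it restricts to every stratum.*

We now describe what was known. Goldman [5] constructed the symplectic form on the non-singular part. Goldman and Millson [7] showed that, for reductive algebraic $G$, the germ of $\operatorname{Hom}(\pi,G)$ at a reductive representation is a quadratic cone. For an arbitrary Lie group with a metric, the extended moduli spaces of Guruprasad, Huebschmann, Jeffrey and Weinstein [8], [12] exhibit $Z$ as the zero locus of a momentum mapping, and Poisson algebras of invariant functions are available [12], [14].

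To obtain a stratified symplectic space from this one needs a reduction theorem. Such theorems are known for compact groups [23], for proper actions [2], and for holomorphic actions of complex reductive groups [19]; see also [10], [16]. The corresponding moduli spaces are treated in [8], [11] for compact groups and in [13] for complex reductive groups. Stötzel [24] studied isotropy strata of real reductive actions without symplectic structures. Goldman [6, §1.3] remarks, without proof, that for reductive algebraic $G$ the local quotients are stratified symplectic. We know of no earlier proof of Theorem 1 for real reductive groups.

For compact groups, the fact that the smooth functions determine the strata is stated by Watts [25, Corollary A.27]. Our proof of Theorem 3 adapts an algebraic argument of Kaledin [15].

The proof of Theorem 1 follows the plan of [23] and [19], through a normal form of Marle–Guillemin–Sternberg type. There are three obstacles. The action is not proper, so that invariant neighborhoods are unbounded. The group need not be algebraic, so that the known slice theorems do not apply directly. Finally, $(N,C^\infty(N))$ need not embed locally in any Euclidean space, even for $\mathrm{SL}(2,\mathbb R)$ (Example 4.3). We therefore construct the conical structure directly, without Whitney's conditions.

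Section 1 provides the slices and Section 2 the local model. Theorems 1, 3 and 2 are proved in Sections 3, 4 and 5, respectively.

## 1. Tubes

Manifolds are Hausdorff and second countable, submanifolds are embedded, and modules are real and finite dimensional.

Call a module $W$ over a Lie group $H$ *reductive* if the image of $H$ in $\mathrm{GL}(W)$ has finite index in the group of real points of a reductive algebraic subgroup. The image is then closed and semi-algebraic, and $W$ is completely reducible. Subquotients of modules built from $W$ by sums, duals and tensor products are again reductive. The property may be tested on an open subgroup of finite index.

For reductive $W$, choose homogeneous generators $p_i$ of $\mathbb R[W]^H$ of positive degree. Choose integers $e_i>0$ so that $q=\sum p_i^{2e_i}$ is homogeneous, and put $W_\varepsilon=\{q<\varepsilon\}$. We use three published results. In stating them we identify $H$ with its image.

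**(A)** [3] If $q(w)=0$, there is $\xi\in\mathfrak h$, diagonalizable on $W$, such that $\exp(t\xi)w\to0$ as $t\to\infty$.

**(B)** [21], [9, Theorem 3.2] Every orbit closure in $W$ contains a unique closed orbit. For a suitable Euclidean norm, let $\mathcal M$ be the closed cone of vectors of minimal length in their orbits, and let $K=H\cap\mathrm O(W)$. Then $\mathcal M$ meets exactly the closed orbits, each in one $K$-orbit, and the resulting map $W\to\mathcal M/K$ is continuous.

**(C)** [18], [9, Theorem 3.1] Let $Y\subset W$ be a closed invariant submanifold, and let $y\in Y$ have closed orbit. Then $W$ is a reductive $H_y$-module. There are an invariant open neighborhood $S$ of $0$ in $T_yY/\mathfrak hy$ and an equivariant open embedding $H\times_{H_y}S\to Y$ sending $[1,0]$ to $y$.

**Lemma 1.1.** *Let $W$ be a reductive $H$-module.*

1. *Every invariant neighborhood of $0$ contains some $W_\varepsilon$.*
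2. *The closed orbits in $\{q\le\delta\}$ form a compact subspace of $W/H$, and $\{0\}$ is the only closed orbit in $q^{-1}(0)$.*
3. *Every invariant neighborhood of a closed orbit contains a closed invariant neighborhood of it.*

*Proof.* By (A), $q$ is positive on $\mathcal M\setminus\{0\}$. Being homogeneous, it is proper on $\mathcal M$. This gives (2).

Let $U$ be open and invariant. Every value of $q$ on $W\setminus U$ is attained on the closed set $\mathcal M\setminus U$. If $0\in U$, these values are bounded away from zero, which gives (1).

If $U$ contains a given closed orbit, choose a compact neighborhood of that orbit in $\mathcal M/K$ which is disjoint from $(\mathcal M\setminus U)/K$. Its preimage in $W$ is closed and lies in $U$. This gives (3). ∎

**Lemma 1.2.** *Let $H$ act on a manifold $S$ and fix $x\in S$. Let $f\colon S\to W$ be a smooth equivariant map to a reductive module, with $f(x)=0$ and $df_x$ invertible. Then $f$ maps an invariant open neighborhood of $x$ diffeomorphically onto some $W_\varepsilon$.*

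*Proof.* Replace $S$ by the invariant open set on which $df$ is invertible. Let $U$ be the set of $w\in W$ for which the path $tw$, $0\le t\le1$, lifts to a path in $S$ starting at $x$. Lifts are unique, so $U$ is invariant and the end point $\sigma(w)$ depends equivariantly on $w$.

Cover a lifted path by finitely many open sets on which $f$ is a diffeomorphism. This shows that $U$ is open and $\sigma$ is smooth. As a section of a local diffeomorphism, $\sigma$ is an open embedding. Now apply (1.1)(1). ∎

Let $X$ be a manifold with an action of a Lie group $G$. For $x\in X$ put $H=G_x$ and $W=T_xX/\mathfrak gx$. A *tube* at $x$ is an equivariant open embedding $\tau\colon G\times_HW_\varepsilon\to X$ with $\tau[1,0]=x$, subject to three conditions.

- **(T1)** The $H$-module $\mathfrak g\oplus T_xX$ is reductive.
- **(T2)** For $\delta<\varepsilon$, the image of $G\times_H\{q\le\delta\}$ is closed in $X$.
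- **(T3)** If $w\in W$ and $H_w$ is conjugate to $H$ in $G$, then $w\in W^H$.

Call $X$ *tame* if every orbit closure contains a point at which there is a tube.

**(1.3) Consequences.** An orbit $Gx$ with a tube is closed, by (T2). Let $\chi$ be a smooth function on $\mathbb R$ which is $1$ near $0$ and vanishes on $[\delta,\infty)$, where $\delta<\varepsilon$. Then $\chi\circ q$ extends by zero to an element of $C^\infty(X)^G$. By (1.1)(1), such a *bump function* can be supported in any given invariant neighborhood of $Gx$.

Now let $X$ be tame, and let $X/\!/G\subset X/G$ be the subspace of closed orbits. Every closed orbit has a tube, so bump functions separate it from every closed invariant set disjoint from it. It follows that:

- each orbit closure contains exactly one closed orbit;
- $X/\!/G$ is Hausdorff;
- the resulting map $X\to X/\!/G$ is continuous.

An orbit in a tube is closed in $X$ exactly when the corresponding $H$-orbit is closed in $W$. Thus $X/\!/G$ is locally compact, by (1.1)(2). It is second countable, so bump functions yield partitions of unity. In particular, a function on a closed subset of $X/\!/G$ which is locally induced by $C^\infty(X)^G$ is globally so induced.

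Finally, every orbit lies in a tube, and orbits in reductive modules are semi-algebraic, hence locally closed. So all orbits in $X$ are submanifolds.

**Proposition 1.4.** *The $G$-manifold $X$ is tame in each of the following cases.*

*(a) $G\subset\mathrm{GL}(E)$, the module $E$ is reductive, and $X$ is a closed invariant submanifold of $E$.*

*(b) $G$ has finitely many components, $\mathfrak g$ is reductive, and $G$ acts on $X=G^n$ by conjugation.*

*Proof.* In case (a), use (B) and (C). Condition (T1) holds because $\mathfrak g\subset E\otimes E^*$ and $T_xX\subset E$. Condition (T2) holds for small $\varepsilon$, by (1.1)(1) and (3). Condition (T3) holds because a Lie group with finitely many components is not isomorphic to a proper closed subgroup of itself.

In case (b), write $\mathfrak g=\mathfrak z\oplus\mathfrak s$ with $\mathfrak z$ central and $\mathfrak s$ semisimple. Let $C$ be the centre of the identity component of $G$. Then $\bar G=G/C$ is an open subgroup of $\operatorname{Aut}(\mathfrak s)\times\pi_0G$. It acts faithfully and reductively on $E_0=\mathfrak s\oplus\mathbb R[\pi_0G]$, with determinants $\pm1$. So $\bar X=\bar G^n$ is a closed submanifold of the faithful module $\operatorname{End}(E_0)^n\oplus E_0$, and it is tame by (a). We lift its tubes to $X$.

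Let $y\in X$ have image $\bar y$. Choose a tube $\bar G\times_{\bar H}\bar W_\varepsilon$ at a point $\bar x$ in the orbit closure of $\bar y$. Let $\tilde H\subset G$ be the preimage of $\bar H$, and let $P\subset X$ be the fibre over $\bar x$. The left invariant distribution $\mathfrak s^n$ is a conjugation invariant connection on the principal $C^n$-bundle $X\to\bar X$. Parallel transport along the rays of $\bar W_\varepsilon$ therefore identifies the preimage of the tube with

$$G\times_{\tilde H}(\bar W_\varepsilon\times P).$$

After conjugation, $y=[1,\bar w,x]$ with $\bar q(\bar w)=0$ and $x=(g_1,\dots,g_n)\in P$.

Let $H_1$ be the connected Lie subgroup whose Lie algebra consists of the elements of $\mathfrak s$ fixed by all $\operatorname{Ad}g_i$. It maps onto the identity component of $\bar H$, and it acts trivially on $P=C^nx$. By (A), $x$ lies in the closure of $H_1y$. It remains to find a tube at $x$.

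The subgroup $CH_1$ is open and of finite index in $\tilde H$. An element $c\in C$ acts on $P$ as translation by

$$\beta(c)=(c\,g_ic^{-1}g_i^{-1})_{i}\in C^n .$$

We claim that the homomorphism $\beta$ induces a closed embedding of $C/\ker\beta$.

The $g_i$ generate a finite group $\Delta$ of automorphisms of $C$. If $\beta(c)$ is close to $1$, then all values of the cocycle $\gamma\mapsto c\,\gamma(c)^{-1}$ on $\Delta$ are close to $1$. Their logarithms form a small cocycle $u\colon\Delta\to\mathfrak z$. Its mean value $v$ is small and satisfies $u(\gamma)=v-\gamma v$, so that $\beta(c)=\beta(\exp v)$. Hence $\beta$ is open onto its image. The image is then locally compact, and therefore closed. This proves the claim.

It follows that $\tilde H$, modulo the kernel of its action on $P$, acts properly and with finite stabilizers. Put $H=G_x$. The slice theorem for proper actions [20] gives an open embedding $\tilde H\times_HB\to P$ at $x$. Here $B$ is a ball in a Euclidean module on which $H$ acts through a finite group, and $\tilde HB'$ is closed for every smaller closed ball $B'$. We obtain an open embedding

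$$G\times_H(\bar W_\varepsilon\times B)\to X$$

under which $G\times_H(\{\bar q\le\delta\}\times B')$ has closed image for $\delta<\varepsilon$.

The subgroup $H\cap CH_1$ has finite index in $H$, and it acts on $\mathfrak g$ as the identity component of $\bar H$ does. Since $T_xX\cong\mathfrak g^n$, this gives (T1). Shrinking the embedding by (1.1)(1) gives (T2).

Finally, $H$ acts on $W$ through $\operatorname{Ad}H$, a closed subgroup of $\mathrm{GL}(\mathfrak g)$ with finitely many components. If $H_w$ is conjugate to $H$, then $\operatorname{Ad}H_w$ is a subgroup of $\operatorname{Ad}H$ conjugate to it, hence equal to it. So $w\in W^H$, which is (T3). ∎

**Lemma 1.5.** *Suppose that $X$ has a tube at $x$. Let $M$ be an invariant submanifold containing $x$, and let $W'$ be an $H$-invariant complement to $\mathfrak gx$ in $T_xM$.*

1. *There is an equivariant open embedding $G\times_HW'_\varepsilon\to M$, sending $[1,0]$ to $x$, whose derivative along $W'$ at $[1,0]$ is the inclusion.*
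2. *Every equivariant open embedding $G\times_HW'_\varepsilon\to M$ sending $[1,0]$ to $x$ satisfies (T2), with closedness in $X$, after $\varepsilon$ is decreased.*
3. *Every invariant smooth function on an invariant neighborhood of $Gx$ in $M$ agrees, on a smaller one, with an element of $C^\infty(X)^G$.*

*Proof.* The set $S=\{w:\tau[1,w]\in M\}$ is an $H$-invariant submanifold of $W$, and $T_0S\cong T_xM/\mathfrak gx\cong W'$. Let $\mathrm{pr}\colon W\to T_0S$ be an equivariant projection. By (1.2), its restriction to $S$ has a local inverse $\sigma\colon W'_\varepsilon\to S$.

The map $[g,w]\mapsto\tau[g,\sigma(w)]$ is an open embedding into $M$. Its derivative along $W'$ is $w\mapsto w+a(w)x$ for some equivariant linear map $a\colon W'\to\mathfrak g$. Composing with the diffeomorphism $[g,w]\mapsto[g\exp(-a(w)),w]$ proves (1).

The map $\tau[g,w]\mapsto\tau[g,\sigma(\mathrm{pr}\,w)]$ retracts an invariant neighborhood of $Gx$ in $X$ equivariantly onto one in $M$. Together with a bump function, this proves (3).

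For (2), the image $U$ of the embedding is locally closed in $X$. Choose a closed invariant neighborhood $F$ of $Gx$ in $X$ disjoint from the closed invariant set $\bar U\setminus U$. Then $F\cap U$ is closed in $X$. By (1.1)(1), it contains the image of $G\times_HW'_\varepsilon$ for small $\varepsilon$. ∎

## 2. The local model

Let $X$ be a tame $G$-manifold. Let $M\subset X$ be an invariant submanifold with an invariant symplectic form $\omega$ and an equivariant momentum mapping $\mu$. Write $N(M)\subset X/\!/G$ for the space of closed orbits lying in $\mu^{-1}(0)$, and define $C^\infty(N(M))$ as in the Introduction. By (1.5)(3), its germs are exactly those induced by invariant smooth functions on invariant open subsets of $M$.

The bracket is defined by the procedure of Arms, Cushman and Gotay [1].

**Lemma 2.1.** *The Poisson bracket of $M$ induces one on $C^\infty(N(M))$.*

*Proof.* Let $f,h$ be invariant, and suppose that $h$ vanishes on $N(M)$ near $[x]$. Take a small neighborhood of $Gx$ in $M$ as in (1.5)(2). The closure of any orbit of $\mu^{-1}(0)$ in this neighborhood contains a point of $N(M)$ in the same neighborhood. So $h$ vanishes on $\mu^{-1}(0)$ there. The Hamiltonian flow of $f$ preserves $\mu$, so $\{f,h\}$ vanishes there too. The bracket is thus well defined, and it inherits the Leibniz and Jacobi identities. ∎

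Fix $[x]\in N(M)$, put $H=G_x$, and choose an $H$-invariant splitting $\mathfrak g=\mathfrak h\oplus\mathfrak m$. The subspace $\mathfrak gx$ is isotropic, and

$$V=(\mathfrak gx)^\omega/\mathfrak gx$$

is a reductive symplectic $H$-module. Let $\Theta\colon V\to\mathfrak h^*$ be its quadratic momentum mapping. By (1.4)(a), applied to the image of $H$ in $\mathrm{GL}(V)$, the construction above also gives a Poisson space $N(V)$.

Reduction of $T^*G\times V$ by the free proper action of $H$ gives the Hamiltonian $G$-manifold

$$Y=G\times_H(\mathfrak m^*\oplus V),\qquad \mu_Y[g,\lambda,v]=\operatorname{Ad}^*_g\bigl(\lambda+\Theta(v)\bigr).$$

Put $Y_\varepsilon=G\times_H(\mathfrak m^*\oplus V)_\varepsilon$.

**Proposition 2.2.** *For some $\varepsilon>0$ there is an equivariant symplectic open embedding $Y_\varepsilon\to M$ which sends $[1,0,0]$ to $x$, pulls $\mu$ back to $\mu_Y$, and satisfies (T2).*

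*Proof.* By complete reducibility, realize $V$ as an invariant complement to $\mathfrak gx$ in $(\mathfrak gx)^\omega$. Then $\mathfrak gx$ is Lagrangian in $V^\omega$. Choose an invariant complement to it in $V^\omega$. For $u$ in this complement define $b(u)\in\mathfrak gx$ by requiring $\omega(b(u),u')=-\frac12\omega(u,u')$ for all $u'$ in the complement. The vectors $u+b(u)$ form an invariant Lagrangian complement, which $\omega$ identifies with $\mathfrak m^*$.

We obtain a symplectic $H$-isomorphism from $T_{[1,0,0]}Y=\mathfrak m\oplus\mathfrak m^*\oplus V$ to $T_xM$, equal to $\xi\mapsto\xi x$ on $\mathfrak m$. By (1.5)(1), it is the derivative of an equivariant open embedding $Y_\varepsilon\to M$. The form $\omega_0$ of $Y$ and the pull-back $\omega_1$ of $\omega$ then agree at every point of the zero section.

Let $\rho_t$ denote multiplication by $t$ in the fibres, and let $e$ be the Euler field. The fibres of $Y_\varepsilon$ are star-shaped. So

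$$\alpha=\int_0^1\rho_t^*\,\iota_e(\omega_1-\omega_0)\,\frac{dt}{t}$$

is an invariant $1$-form on $Y_\varepsilon$. It vanishes along the zero section and satisfies $d\alpha=\omega_1-\omega_0$.

The forms $\omega_t=\omega_0+t\,d\alpha$, $0\le t\le1$, are all non-degenerate on an invariant open set containing the zero section. On this set define invariant vector fields $\zeta_t$ by $\iota_{\zeta_t}\omega_t=-\alpha$. The points whose trajectories exist up to time $1$ form an invariant open set containing the zero section. By (1.1)(1) it contains some $Y_{\varepsilon'}$. As in Moser's argument, the time one map pulls $\omega_1$ back to $\omega_0$, and it fixes the zero section.

The two momentum mappings on $Y_{\varepsilon'}$ now differ by a locally constant function which vanishes on the zero section. Hence they agree. Finally apply (1.5)(2). ∎

**Corollary 2.3.** *The map $v\mapsto[1,0,v]$ induces a homeomorphism of a neighborhood of the origin in $N(V)$ onto a neighborhood of $[x]$ in $N(M)$. At every point it identifies the germs of smooth functions and their brackets.*

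*Proof.* We have $\mu_Y^{-1}(0)=G\times_H\Theta^{-1}(0)$, and closed orbits correspond by (T2). This gives the homeomorphism.

Invariant functions on invariant open subsets of $Y$ are $H$-invariant functions $f(\lambda,v)$. On the zero locus such a function agrees with $f(0,v)$. So the germs correspond. The bracket on $Y$ of two invariant functions of $v$ alone can be computed on $T^*G\times V$, where it is their bracket on $V$. ∎

## 3. Stratified symplectic structures

We use the recursive definition of [23, Definition 1.7]. A *stratification* is a locally finite partition into connected locally closed manifolds, satisfying the frontier condition, with the following property. Every point has a neighborhood isomorphic, as a partitioned space, to the product of a ball in its stratum with the open cone over a compact stratified space. Induced partitions of subsets are always refined into connected components.

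**Theorem 3.1.** *In the situation of Section 2, the components of the orbit types and the bracket (2.1) make $N(M)$ a stratified symplectic space. The stratum through $[x]$ has symplectic tangent space $V^H$. The strata are also the components of the sets on which the rank of the bracket is constant.*

*Proof.* By (1.3) and (2.3), $N(M)$ is Hausdorff, locally compact and second countable, and its smooth functions separate points. We proceed in three steps.

*Step 1: the strata are symplectic manifolds.* Write $V=V^H\oplus V'$, where $V'$ is the sum of the non-trivial simple submodules. This sum is symplectically orthogonal, and $\Theta$ depends only on the second component. Hence

$$N(V)=V^H\times N(V').$$

By (T3), the points of orbit type $(H)$ in the chart (2.3) are exactly those of $V^H$. Smooth germs on $N(V)$ restrict to precisely the smooth germs on $V^H$. So these charts are compatible, and the components of the orbit types are locally closed manifolds.

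At a point of $V^H$, the differential of an invariant function is $H$-invariant and therefore vanishes on $V'$. Consequently restriction to $V^H$ is a Poisson map onto the symplectic bracket of $V^H$. In particular, the rank of the bracket at a point equals the dimension of the stratum through it.

*Step 2: the charts preserve the partitions.* Apply Step 1 to the Hamiltonian $H$-manifold $V$. Let $v'\ne0$ represent a point of $N(V')$. Then $q(v')>0$, and the orbit type of $(a,[v'])$ contains

$$V^H\times\{[tv']:t>0\}.$$

The rank at $(a,[v'])$ therefore exceeds $\dim V^H$.

So, near any point $[x]$, its orbit type coincides with its level set of the rank. The two partitions thus have the same connected components. The charts (2.3) preserve the rank, so they preserve the partitions.

*Step 3: the conical structure.* It remains to show that $N(V')$ is the open cone over a compact stratified space, for every reductive symplectic module $V'$ without non-zero fixed vectors. Local finiteness and the frontier condition then follow from the local product structure.

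Put $L=\{q=1\}\subset N(V')$. By (1.1)(2), $L$ is compact and the origin is the only zero of $q$ in $N(V')$. The map

$$L\times[0,\infty)\to N(V'),\qquad([v],t)\mapsto[tv],$$

is continuous and proper. It identifies $N(V')$ with the open cone over $L$, the cone over the empty set being a point. Since scaling preserves stabilizers, this identification respects the partitions.

We show that $L$ is stratified by induction on $\dim V'$. Let $[v]\in L$, and apply (2.3) to $V'$ at $v$. We get a chart

$$N(V_1)=V_1^{H_v}\times N(V_1').$$

The ray through $[v]$ is a smooth curve in its stratum, and $q$ has non-zero derivative along it. Thus $k=\dim V_1^{H_v}$ is positive, and $\dim V_1'<\dim V'$.

In the chart, $q$ becomes an invariant smooth function $\tilde q$ on an invariant neighborhood of $0$ in $V_1$. Choose linear coordinates $a_1,\dots,a_k$ on $V_1^{H_v}$ with $\partial\tilde q/\partial a_1\neq0$ at the origin. By (1.2),

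$$(a_1,\dots,a_k,w)\longmapsto(\tilde q-1,a_2,\dots,a_k,w),\qquad w\in V_1',$$

is an equivariant diffeomorphism between invariant neighborhoods of $0$. It leaves $w$ unchanged, so it preserves the stabilizers and the zero locus of the momentum mapping. It therefore identifies a neighborhood of $[v]$ in $L$ with a neighborhood of the origin in $\mathbb R^{k-1}\times N(V_1')$, compatibly with the partitions. The induction hypothesis completes the proof. ∎

*Proof of Theorem 1.* If $\ell=0$ and $m\le2$, then $N$ has at most one point. Otherwise we use the extended moduli space of [8, §§5–8]; for closed surfaces see also [12]. For any Lie group with a metric, that construction gives the following.

Let $O\subset\mathfrak g$ be the set where $\exp$ is regular. The manifold

$$\{(\phi,\Lambda)\in(G^{2\ell}\times C_1\times\dots\times C_m)\times O:\ r(\phi)=\exp\Lambda\}$$

contains an invariant open neighborhood of $Z\times\{0\}$ which is a Hamiltonian $G$-manifold with zero locus $Z\times\{0\}$. At $\phi\in Z$, the symplectic module $(\mathfrak g\phi)^\omega/\mathfrak g\phi$ is $V_\phi$ with its cup product form.

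By (1.4)(b), $X$ and $G$ are tame. In particular each $C_j$ is a submanifold of $G$. A tube at $1\in G$ is an equivariant chart $\tau\colon\mathfrak g_\varepsilon\to G$. Applying (1.2) to $\tau^{-1}\circ\exp$ shows that $\exp$ is an open embedding on an invariant neighborhood of $0$. Restrict $\Lambda$ to this neighborhood. The extended moduli space then becomes an invariant submanifold $M$ of $X$, with $N(M)=N$. Now (3.1) and (2.3) give assertions (1) and (2).

A mapping class as in (3) induces an automorphism of $\pi$ which sends each $z_j$ to a conjugate. Writing the images of the generators as words gives a smooth equivariant self-map of $X$. It restricts to a homeomorphism of the closed subset $\operatorname{Hom}(\pi,G)$ and preserves $Z$. The same holds for the inverse class. So the mapping class acts on $N$ and preserves $C^\infty(N)$ and the orbit types. It preserves cup products, hence the symplectic forms of the strata, and hence the bracket. ∎

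## 4. Derivations

We keep the notation $V=V^H\oplus V'$. Let $R=\bigoplus R_k$ be the graded algebra of restrictions of $\mathbb R[V']^H$ to the cone $\Theta^{-1}(0)\cap V'$, and let $R_+$ be its ideal of elements of positive degree. As in (2.1), $R$ is a Poisson algebra. Its bracket has degree $-2$, and $R_1=0$.

**Lemma 4.1.** *Every derivation of $R$ preserves $R_+$.*

*Proof.* Put $E=V'\otimes\mathbb C$. Let $\mathbf H$ be the Zariski closure of the image of $H$ in $\mathrm{GL}(E)$, and let $\Pi\colon E\to E/\!/\mathbf H$ be the algebraic quotient. The reduced, possibly reducible, cone $Q=\operatorname{Spec}(R\otimes\mathbb C)$ is a Poisson subvariety of $E/\!/\mathbf H$ contained in $\Pi(\Theta_{\mathbb C}^{-1}(0))$.

We first check the known fact that every irreducible closed Poisson subvariety $P\subset Q$ is generically symplectic; compare [10], [19]. A dense open part of $P$ lies in a single Luna stratum [17], say of type $(J)$. Let $P'$ be the set of points of $E^J$ over this part. These points have closed orbits and stabilizer $J$, they lie in $\Theta_{\mathbb C}^{-1}(0)$, and $P'$ dominates $P$.

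At a general point $v$ of a dominating component, $d\Pi$ maps $T_vP'$ onto the tangent space of $P$. Any $u\in T_vP'$ is fixed by $J$ and killed by $d\Theta_{\mathbb C}$. So $\omega(u,\cdot)$ is a $J$-invariant conormal vector to the orbit of $v$. It extends to an invariant element of $I/I^2$, where $I$ is the ideal of that orbit. By reductivity this element lifts to an invariant polynomial $f$ with $df(v)=\omega(u,\cdot)$. Thus Hamiltonian vector fields span the general tangent space of $P$, as asserted.

Now put $Q_0=Q$, and let $Q_{i+1}$ be the reduced singular locus of $Q_i$. In characteristic zero, derivations preserve singular loci, and they preserve the minimal primes of every ideal which they preserve [22]. So each $Q_i$ is a cone preserved by all derivations, and in particular a Poisson subvariety.

The last non-empty member $Q_k$ is smooth and connected, and it is generically symplectic by the above. Its degeneracy locus is the zero set of the top exterior power of the Poisson bivector. A component of this locus would be a Poisson subvariety of odd dimension, which is impossible. Thus $Q_k$ is symplectic.

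The bracket vanishes at the vertex, since it has degree $-2$ and $R_1=0$. Hence $Q_k$ is the vertex. ∎

Let $A$ be the algebra of germs of smooth functions at the origin of $N(V)$, and let $\mathfrak n$ be its maximal ideal.

**Lemma 4.2.** *The generators $p_i$ of $\mathbb R[V]^H$ span $\mathfrak n/\mathfrak n^2$.*

*Proof.* Let $f$ be smooth and invariant on $V_\varepsilon$, with $f(0)=0$. Its Taylor series is a formal power series in the $p_i$. By Borel's lemma, $f=F(p_1,p_2,\dots)+h$ with $F$ smooth and $h$ invariant and flat at $0$. Modulo $\mathfrak n^2$, the first term is a linear combination of the $p_i$.

Suppose that $q(v)=0$, and take $g_t=\exp(t\xi)$ as in (A). Then $|g_tv|$ decays exponentially, while $\|g_t\|$ grows at most exponentially. Invariance and flatness give, for every $k$,

$$|d^kh(v)|\le\|g_t\|^k\,|d^kh(g_tv)|\longrightarrow0 .$$

So $h$ is flat along all of $q^{-1}(0)$. By Łojasiewicz's inequality, $h/q$ extends by zero to an invariant smooth function on $V_\varepsilon$. Hence $h=q\cdot(h/q)\in\mathfrak n^2$. ∎

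*Proof of Theorem 3.* Use the chart (2.3) at $y$. Because of the bump functions, a derivation $D$ of $C^\infty(N)$ induces one of $A$. Regard $R$ as a subalgebra of $A$ through the projection $V\to V'$.

Restriction to $V'$, followed by Taylor expansion, gives a homomorphism $T\colon A\to\prod_k R_k$. It is well defined because, if a smooth function vanishes near $0$ on a cone, then so do its homogeneous Taylor terms. The homogeneous components of $T\circ D|_R$ are derivations of $R$. By (4.1), $Df(y)=0$ for all $f\in R_+$.

Take as generators $p_i$ the linear coordinates $a_j$ on $V^H$ together with generators of $\mathbb R[V']^H$. The functional $f\mapsto Df(y)$ agrees on all of them with the tangent vector

$$\sum_j Da_j(y)\,\frac{\partial}{\partial a_j}\in T_yS .$$

By (4.2) the two agree on $A$. Conversely, since $S$ is symplectic, every vector in $T_yS$ is the value of a Hamiltonian derivation. This proves the first assertion. It follows that every biderivation restricts to $S$.

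Finally, $C^\infty(N)$ contains a proper function, and its nowhere vanishing elements are invertible. So every homomorphism $C^\infty(N)\to\mathbb R$ of unital algebras is evaluation at a point. The algebra therefore determines $N$ with its topology. By the first assertion it determines the dimension of the stratum through each point, and by (3.1) it then determines the strata. ∎

**Example 4.3.** Let $G=\mathrm{SL}(2,\mathbb R)$, and let $\Sigma$ be closed of genus $\ell\ge2$. Take $\phi=\operatorname{diag}(\chi,\chi^{-1})$ for a non-trivial homomorphism $\chi\colon\pi\to\mathbb R_{>0}$. Its orbit is closed, and its stabilizer consists of the matrices $\operatorname{diag}(t,t^{-1})$. These act by $(t^2,t^{-2})$ on

$$V'=U\oplus U^*,\qquad U=H^1(\pi,\mathbb R_{\chi^2}),\qquad\dim U=2\ell-2 .$$

The zero locus of $\Theta$ is given by $\langle u,u^*\rangle=0$. If $u$ and $u^*$ are non-zero and satisfy this equation, then $(u,u^*)$ and $(-u,-u^*)$ lie on distinct closed orbits. All invariant polynomials take the same values on them.

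Suppose that, near $[\phi]$, the space $N$ were a subset of some $\mathbb R^k$, with $C^\infty(N)$ given by restriction and $[\phi]$ at the origin. By (4.2), suitable linear combinations of the $p_i$ would be the restriction of a smooth map $s\mapsto s+O(|s|^2)$ of $\mathbb R^k$. They would then be injective near $[\phi]$, a contradiction. So $(N,C^\infty(N))$ has no local Euclidean embedding at $[\phi]$.

## 5. Non-reductive structure groups

**Lemma 5.1.** *Let $G$ have finitely many components, and suppose that $\mathfrak g$ has a metric but is not reductive. Then there are $v,\xi\in\mathfrak g$ such that $\eta=[v,\xi]$ commutes with $v$, the element $\exp\eta$ is not $1$, and the conjugacy class of $\exp\eta$ is closed.*

*Proof.* Let $\mathfrak z$, $\mathfrak u$ and $\mathfrak r$ be the centre, the largest nilpotent ideal and the radical of $\mathfrak g$. Recall that $[\mathfrak g,\mathfrak r]\subset\mathfrak u$. If $\mathfrak u=\mathfrak z$, then $\mathfrak r$ is nilpotent, hence central, and $\mathfrak g$ is reductive. So we can choose an ideal $\mathfrak b$ minimal with $\mathfrak z\subsetneq\mathfrak b\subset\mathfrak u$. The ideal $\mathfrak u$ acts nilpotently on the simple module $\mathfrak b/\mathfrak z$, so $[\mathfrak u,\mathfrak b]\subset\mathfrak z$.

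Suppose first that some $\eta=[v,\xi]$, with $v\in\mathfrak b$ and $\xi\in\mathfrak g$, is central and non-zero. After rescaling, $\exp\eta\ne1$. Its conjugacy class is finite, and we are done.

Suppose now that there is no such bracket. Then $[\mathfrak u,\mathfrak b]=0$, so $\mathfrak b$ is abelian and orthogonal to $[\mathfrak g,\mathfrak u]$. The Jacobi identity gives $[\mathfrak r,[\mathfrak g,\mathfrak g]]\subset[\mathfrak g,\mathfrak u]$. Hence

$$[\mathfrak b,\mathfrak r]\subset[\mathfrak g,\mathfrak g]^\perp=\mathfrak z ,$$

and therefore $[\mathfrak b,\mathfrak r]=0$. As a module over the semisimple algebra $\mathfrak g/\mathfrak r$, the ideal $\mathfrak b$ splits as $\mathfrak z\oplus\mathfrak a$, with $\mathfrak a$ simple and non-trivial. The ideal $\mathfrak a=[\mathfrak g,\mathfrak a]$ is orthogonal to $\mathfrak r$. So it embeds in $(\mathfrak g/\mathfrak r)^*$, and as a module it is isomorphic to a simple ideal $\mathfrak s_1$ of $\mathfrak g/\mathfrak r$.

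Some bracket in $\mathfrak s_1$ is non-zero and semisimple. If $\mathfrak s_1$ is compact, any non-zero bracket will do; otherwise take the neutral element of an $\mathfrak{sl}_2$-triple. Semisimple adjoint orbits are closed [4, §10]. We obtain $v\in\mathfrak a$ and $\xi\in\mathfrak g$ for which $\eta=[v,\xi]\in\mathfrak a$ is non-zero and has closed orbit under the identity component of $G$.

For $a\in\mathfrak a$ we have $\operatorname{Ad}\exp a=1+\operatorname{ad}a$, and $\operatorname{ad}$ is injective on $\mathfrak a$. So $\exp\colon\mathfrak a\to G$ is injective and proper. Thus $\exp\eta\ne1$, and its conjugacy class is a finite union of closed sets. ∎

*Proof of Theorem 2.* Theorem 1 shows that (1) implies (2), and (2) implies (3) by definition.

Suppose that (1) fails, and take $v,\xi,\eta$ from (5.1). Since $[v,\eta]=0$,

$$\exp(v/t)\,\exp(t\xi)\,\exp(-v/t)=\exp(t\xi+\eta).$$

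Letting $t\to0$, we see that every continuous class function takes the same value at $1$ and at $\exp\eta$. Sending $x_1$ to $g$ and the other generators to $1$ embeds $G$ equivariantly as a closed subset of $\operatorname{Hom}(\pi,G)$. We obtain two distinct closed orbits which no continuous invariant function separates. So (3) fails. ∎

**Example 5.2.** Let $\mathfrak g=\mathbb RJ\oplus\mathbb C^2\oplus\mathbb RT$ be the oscillator algebra in which $T$ is central and

$$[J,u]=(iu_1,\,i\sqrt2\,u_2),\qquad[u,u']=\langle[J,u],u'\rangle\,T\qquad(u,u'\in\mathbb C^2).$$

It has a metric which is Euclidean on $\mathbb C^2$, with $J$ and $T$ isotropic and orthogonal to $\mathbb C^2$, and with $\langle J,T\rangle=1$. Let $G=\mathbb R\ltimes U$ be the simply connected group, where $U$ is the Heisenberg group of dimension $5$. Rotation of $u_1$ and $u_2$ defines a $2$-torus $\mathbb T$ of automorphisms of $G$. The conjugations by $\exp\mathbb RJ$ are dense in $\mathbb T$.

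Let $\Sigma$ be closed of genus $\ell\ge2$. Let $N'$ be the quotient of $Z=\operatorname{Hom}(\pi,G)$ in which two points are identified when no invariant function separates them. It will not matter whether one uses continuous functions on $Z$ or smooth functions on $X$.

Let $\Omega\subset X$ be the invariant open set on which the $J$-coordinate of $\phi(x_1)$ lies in $(0,1)$. Let $\Omega_0\subset\Omega$ be defined by $\phi(x_1)\in\exp(\mathbb RJ\oplus\mathbb RT)$. For $0<\theta<1$ the operator $1-\operatorname{Ad}\exp\theta J$ is invertible on $\mathbb C^2$. Conjugation therefore gives a diffeomorphism

$$(U/\exp\mathbb RT)\times\Omega_0\to\Omega .$$

So continuous invariant functions on $Z\cap\Omega$ correspond to $\mathbb T$-invariant ones on $Z\cap\Omega_0$. Moreover, every compactly supported smooth $\mathbb T$-invariant function on $\Omega_0$ extends to an element of $C^\infty(X)^G$ vanishing outside $\Omega$. Hence $(Z\cap\Omega_0)/\mathbb T$ is an open subset of $N'$.

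Now let $\phi$ send $x_1$ to $\exp(J/2)$, send $x_2$ to $\exp u$ with $u=(1,1)$, and send the other generators to $1$. Its centralizer in $\mathfrak g$ is $\mathbb RT$. The image of the derivative of the relator map at $\phi$ is the orthogonal complement of the centralizer [5, §3.7], which here is the Lie algebra of $U$. So $r\colon X\to U$ is a submersion at $\phi$.

Near the $\mathbb T$-orbit of $\phi$, the space $Z$ is therefore a manifold of dimension $12\ell-5$, and $Z\cap\Omega_0$ is a manifold of dimension $12\ell-9$ on which $\mathbb T$ acts freely. Thus $N'$ contains a non-empty open manifold of the odd dimension $12\ell-11$. It admits no stratification by symplectic manifolds.
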